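\documentclass[aps,prl,groupedaddress,fleqn,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gapped momentum states from self-interaction of a closed quantum scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Field theories with gapped momentum states usually contain a relaxation time $\tau$ that is postulated or supplied by a bath. We derive it from the self-interaction of one real scalar field with a Hermitian, translation-invariant, nearest-neighbour Hamiltonian. For any $\tau$ we construct temperature-dependent multi-well potentials for which, as the temperature grows, the thermal commutator converges to $e^{-t/\tau}\sin(E_pt)/E_p$ at every momentum, with $E_p^2=p^2+m^2-1/\tau^2$ in the continuum. The proof is non-perturbative and also gives the multi-time correlations. It identifies $\tau$ as the mean time between quantum reflections of the field from its own potential. A second construction, with a momentum cutoff in the quadratic energy, gives the same spectrum at any fixed temperature and retains the quantum fluctuations.
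\end{abstract}

\maketitle

How damping arises from unitary evolution is one of the basic questions of quantum many-body theory. The standard answer couples the system to a reservoir of oscillators \cite{feynman,leggett}, and it can be applied to scalar fields \cite{refaei}. Damping changes the dispersion of a wave qualitatively, because below a threshold momentum the wave stops oscillating. Such gapped momentum states (GMS) occur in liquids, plasmas and holographic models \cite{review,glp}.

Trachenko proposed that a scalar field can develop GMS with no reservoir, through its motion in a strongly anharmonic multi-well potential \cite{source}. He modelled this by a two-field Lagrangian of Bateman's type \cite{bateman} and quantized it. That theory is non-Hermitian, one of its fields grows exponentially, and its relation to a potential rests on an analogy with liquids. Later work obtained its correlation functions and overdamped solutions \cite{bvbt}, quantized the doubled action of the damped field \cite{saha}, and built Schwinger-Keldysh theories of relaxing currents \cite{bbz}. In these treatments the relaxation enters through the action or through a horizon. They leave open whether a local potential can produce the proposed spectrum.

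Here we prove that it can. We construct potentials which reverse the velocity of the field at a prescribed rate. The limiting dynamics is the harmonic lattice with random velocity flips, a well-studied stochastic substitute for anharmonicity \cite{bo,lukkarinen,kos}. The closest deterministic derivation of such a noise known to us is that of Canestrari, Liverani and Olla \cite{clo}. They drive a classical chain by an external chaotic force and reach diffusive time scales. We treat finite times, but our system is closed, Hamiltonian and quantum.

We first recall the spectrum to be derived. The Maxwell-Frenkel equation for shear waves, with a mass term and the convention for $\tau$ used in the quantization of Ref.~\cite{source}, is $(\partial_t^2+\frac{2}{\tau}\partial_t-\nabla^2+m^2)\phi=0$. Its response function for $t\ge0$ is
\begin{equation}
g_p(t)=e^{-t/\tau}\,\frac{\sin E_pt}{E_p},\qquad E_p=\sqrt{\omega_p^2-\frac{1}{\tau^2}},
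\label{target}
\end{equation}
where $\omega_p^2=p^2+m^2$ and $\hbar=c=k_{\rm B}=1$. For real $E_p$, this is the commutator of the two fields of Ref.~\cite{source}, up to a factor $i$. The formula also makes sense when $E_p$ is zero or imaginary.

Our model is a real field on a periodic cubic lattice with spacing $a$ and $N=L^d$ sites:
\begin{equation}
H=\frac12\sum_x\pi_x^2+\frac12\,\phi\cdot K\phi+\sum_xW(\phi_x).
\label{ham}
\end{equation}
Here $[\phi_x,\pi_{x'}]=i\delta_{xx'}$, and $K$ is $m^2$ minus the nearest-neighbour Laplacian. On the lattice, $\omega_p^2$ in (\ref{target}) stands for the eigenvalue $m^2+\frac{4}{a^2}\sum_j\sin^2\frac{p_ja}{2}$ of $K$. Let $e_p$ be the real orthonormal Fourier modes and $\Phi_p=e_p\cdot\phi$. The exact response in the Gibbs state at temperature $T$ is
\begin{equation}
G_p(t)=i\langle[\Phi_p(t),\Phi_p(0)]\rangle .
\label{green}
\end{equation}

We use the variables $q=\phi/\sqrt T$ and $v=\pi/\sqrt T$, for which $[q_x,v_{x'}]=ih\delta_{xx'}$ with $h=1/T$. Points of the classical phase space are denoted by $z=(q,v)$, with the energy norm $|z|^2=v\cdot v+q\cdot Kq$. We write $f_0\propto e^{-|z|^2/2}$ for the classical Gibbs density and $|z\rangle$ for the coherent state of the free field centred at $z$.

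The {\it flip process} $Z(t)$ follows $\dot q=v$, $\dot v=-Kq$, except that each $v_x$ changes sign at independent Poisson times of rate $1/\tau$. A flip changes $v_x$ by $-2v_x$. As in Kac's model of the telegraph equation \cite{kac}, the average over flips therefore obeys
\begin{equation}
\ddot{\bar q}+\frac2\tau\,\dot{\bar q}+K\bar q=0 .
\label{mean}
\end{equation}

Our main result is the following.

(I) {\it Fix $d\ge1$, $L\ge7$ and $a,m,\tau>0$. There are real, smooth, compactly supported potentials $W=W_T$ such that, for every $p$,}
\begin{equation}
\lim_{T\to\infty}G_p(t)=g_p(t)
\label{main1}
\end{equation}
{\it uniformly on bounded intervals of $t\ge0$. Moreover, let $O_1,\dots,O_n$ be bounded Lipschitz functions, each of $q$ alone or of $v$ alone. Then for times $t_i\ge0$ in any order,}
\begin{equation}
\lim_{T\to\infty}\langle O_1(t_1)\cdots O_n(t_n)\rangle=\mathbb E\prod_iO_i(Z(t_i)),
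\label{main2}
\end{equation}
{\it where $Z(0)$ has density $f_0$. For any probability density $f$, Eq.~(\ref{main2}) also holds in the state $\int f(z)|z\rangle\langle z|dz$, with $Z(0)$ distributed according to $f$.}

The potential is a finite sum of narrow features, and it is the same at every site:
\begin{equation}
W_T(\phi)=T\sum_jw_j\!\left(\frac{q-c_j}{h}\right).
\label{pot}
\end{equation}
The slope of each feature takes both signs and dominates the harmonic force for small $h$, so the on-site potential has many wells. The Schr\"odinger equation becomes $ih\partial_t\psi=(\mathcal H_0+U)\psi$, where $\mathcal H_0=\frac12(v\cdot v+q\cdot Kq)$ and $U=\sum_{x,j}w_j((q_x-c_j)/h)$.

The proof of (I) has three stages. We first make each feature a mirror which reflects only a narrow band of speeds, so that wave packets follow a billiard. We then place the mirrors so that the billiard approaches the flip process. Finally, we pass from wave packets to the Gibbs state and the commutator.

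To make a mirror, consider the scattering problem
\begin{equation}
-\tfrac12\psi_k''+w(y)\psi_k=\tfrac12k^2\psi_k ,
\label{scat}
\end{equation}
with $\psi_k=e^{iky}+re^{-iky}$ on the far left and $\psi_k=be^{iky}$ on the far right. The moduli $|r|$ and $|b|$ do not depend on the side of incidence, and $|r|^2+|b|^2=1$. We use a special case of the Faddeev-Marchenko theorem \cite{deift}: every smooth, real, even function $r(k)$ with compact support away from $k=0$ and $\sup|r|<1$ is the reflection amplitude of a real integrable potential.

Given a band $I=[k_0,k_0+\eta]$ with $k_0>0$, apply this theorem to a sequence of functions $r$ that vanish for $|k|\notin I$ and tend to one in the interior of $I$. The amplitudes depend continuously on $w\in L^1$, uniformly for $k$ bounded away from zero. We may therefore replace the resulting potentials by smooth compactly supported ones, $w^{(l)}$, for which
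\begin{equation}
\lim_{l\to\infty}|r^{(l)}(k)|=\mathbf 1_I(k),\qquad k>0,\ k\notin\partial I .
\label{mirror}
\end{equation}
Such a mirror works by interference, like a Bragg grating. No classical barrier reflects a given speed while transmitting lower ones.

We next follow a wave packet through one mirror, with the $w_j$ fixed and $h\to0$. Semiclassical packets and scatterers of width $h$ are familiar tools \cite{hagedorn,nier}, and we derive the estimate that we need. Let $Q$ be the argument of the wave function. For any harmonic trajectory $(q(t),v(t))$, an exact solution for $\mathcal H_0$ is
\begin{equation}
\begin{aligned}
&\Psi=h^{-N/4}e^{i\Theta/h}u_t(\xi),\qquad \xi=(Q-q(t))/\sqrt h,\\
&\Theta=\tfrac12\int_0^t(v\cdot v-q\cdot Kq)\,ds+v(t)\cdot(Q-q(t)),
\end{aligned}
\label{packet}
\end{equation}
where $i\partial_tu=\frac12(-\nabla_\xi^2+\xi\cdot K\xi)u$. We take the profile $u$ to be a normalized Schwartz function independent of $h$. While $q(t)$ stays away from the planes $q_x=c_j$, the norm $\|U\Psi\|$ is smaller than any power of $h$, and $U$ can be ignored.

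Suppose that at $t=0$ exactly one coordinate, say $q_1$, crosses a level $c$, with velocity $k>0$ and acceleration $F$. The case $k<0$ is its mirror image. Call the incident packet $\Psi_+$. Let $\Psi_-$ be the packet whose trajectory has $v_1(0)$ reversed and whose profile at $t=0$ is
\begin{equation}
u^-(\xi)=e^{-iF\xi_1^2/k}\,u^+(-\xi_1,\xi_\perp).
\label{chirp}
\end{equation}
Put $Q_1=c+hy$ and $t=\sqrt h\,\sigma$. We consider bounded $y$ and $|t|\le t_0$, with $t_0$ small and fixed.

The two trajectories satisfy $q_1^\pm=c\pm kt+Ft^2/2+O(t^3)$. Their transverse positions differ by $O(t^3)$ and their transverse velocities by $O(t^2)$. To leading order, the integrals in (\ref{packet}) then differ by $2kFt^2$ and the remaining terms by $2khy-3kFt^2$. With $R=1+|\sigma|+|\xi_\perp^+|$, we obtain
\begin{equation}
\begin{aligned}
&(\Theta_+-\Theta_-)/h=2ky-kF\sigma^2+O(\sqrt h\,R^3),\\
&\xi_1^\pm=\mp k\sigma+O(\sqrt h\,R^2).
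\end{aligned}
\label{phase}
\end{equation}
The phase in (\ref{chirp}) compensates the term $kF\sigma^2$. For small $t_0$, both profiles and their derivatives decay faster than any power of $R$ in this region. If $\Gamma$ denotes $\Psi_+$ at $y=0$, it follows that
\begin{equation}
\partial_y^j\left(\Psi_\pm-\Gamma e^{\pm iky}\right)=O(h^{1/2-N/4}R^{-n})
\label{match}
\end{equation}
for $j=0,1$ and every $n$.

Write the solution of (\ref{scat}) as $\alpha_+(y)e^{iky}+\alpha_-(y)e^{-iky}$, with smooth $(\alpha_+,\alpha_-)$ equal to $(1,r)$ to the left of the mirror and $(b,0)$ to its right. Define $\psi=\alpha_+\Psi_++\alpha_-\Psi_-$. Apart from negligible terms due to the other planes,
\begin{equation}
\begin{aligned}
&(\mathcal H_0+U-ih\partial_t)\psi\\
&\quad=\sum_\pm\left(w\alpha_\pm-\tfrac12\alpha_\pm''-\alpha_\pm'\partial_y\right)\Psi_\pm .
\end{aligned}
\label{resid}
\end{equation}
By (\ref{scat}), the right-hand side vanishes if $\Psi_\pm$ is replaced by $\Gamma e^{\pm iky}$. It is supported in a slab of width $O(h)$, so (\ref{match}) bounds its norm by a constant times $h^{3/4}(1+|\sigma|)^{-2}$. Integrating over $t$ and dividing by $h$ shows that $\psi$ differs from an exact solution by $O(h^{1/4})$. Evaluating $\psi$ at $t=\mp t_0$, we find that the crossing acts as
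\begin{equation}
\Psi_+\ \longrightarrow\ b\,\Psi_++r\,\Psi_-+O(h^{1/4}).
\label{split}
\end{equation}
Both outgoing packets have the form (\ref{packet}), so this step can be repeated.

Now take finitely many mirrors with distinct positions $c_j$ and bands $I_j$. They define a {\it billiard}: the motion is harmonic, and $v_x$ is reversed whenever $q_x=c_j$ and $|v_x|\in I_j$. The conserved energy bounds velocities and accelerations, so the time between two reflections of one site is bounded below. The motion is thus piecewise analytic.

Call a crossing exceptional if its speed is zero or an endpoint of the band, or if another site crosses a mirror at the same instant. These conditions have codimension two. Tracing them backwards through finitely many ordinary crossings gives countably many sets of dimension at most $2N-1$. Hence almost every $z$ has only ordinary crossings, finitely many in a bounded time. For the same reason, almost every $z$ has no crossing at a prescribed time.

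At each crossing we keep the packet in (\ref{split}) that follows the billiard, and restore its norm to one. By unitarity, the total error as $h\to0$ is at most twice the sum of the moduli of the discarded amplitudes. This sum vanishes as $l\to\infty$ by (\ref{mirror}). To express the outcome, let $\psi_t$ be the exact evolution of $|z\rangle$, let $(q(t),v(t))$ be the billiard trajectory, and put
\begin{equation}
\begin{aligned}
\Delta(z,t)={}&\|\min(1,|\hat q-q(t)|)\,\psi_t\|\\
&+\|\min(1,|\hat v-v(t)|)\,\psi_t\| .
\end{aligned}
\end{equation}
Since $\Delta\le2$, dominated convergence gives, for every $t_*$,
\begin{equation}
\lim_{l\to\infty}\limsup_{h\to0}\sup_{0\le t\le t_*}\int f_0(z)\Delta(z,t)\,dz=0 .
\label{follow}
\end{equation}
To justify the supremum, take a convergent subsequence of nearly maximizing times. Almost every $z$ has no crossing at the limiting time, and the packet estimates are uniform near that time.

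The second stage uses Gallavotti's method for the Lorentz gas \cite{gallavotti}, which requires that the trajectory does not return to a mirror it has used. This is not automatic here, because the field oscillates and all sites share the same mirrors.

Describe a path on $[0,t]$ by its initial point $z$ and its {\it record}, the list of flipped sites $x_i$ and flip times $s_1<\dots<s_n$. We claim that for any sites $x_i$, almost all flip times and almost all $z$, we have $v_{x_i}(s_i)\ne0$, and the equations
\begin{equation}
q_{x'}(s)=q_{x_i}(s_i),\qquad v_{x'}(s)=\pm v_{x_i}(s_i)
\label{return}
\end{equation}
have no solution other than $(x',s)=(x_i,s_i)$.

Write $x=x_i$ and fix $x'$ and the sign. By time reversal it suffices to treat $s\ge s_i$. The state $\zeta$ just after $s_i$ is an invertible linear function of $z$, so we use $\zeta$ as the variable. Clearly $v_x(s_i)\neq0$ for almost all $\zeta$. If $s$ lies in the $J$th free flight after $s_i$, then $Z(s)=M\zeta$, where $M$ consists of harmonic flows of durations $\theta_1,\dots,\theta_J$ separated by flips. Equations (\ref{return}) say that two linear forms $\ell_1,\ell_2$ vanish on $\zeta$. Their coefficients are entire functions of the durations.

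The two forms are independent for some durations. If $x'\ne x$, take all durations zero. If $x'=x$, take only $\theta_J=\theta$ non-zero. The minor formed from the coefficients of $q$ and $v$ at a neighbour of $x$ is then
\begin{equation}
\pm\frac{1}{a^4}\left(\frac{\theta^2}{2}\cdot\frac{\theta^2}{2}-\theta\cdot\frac{\theta^3}{6}\right)+O(\theta^6),
\end{equation}
which is non-zero for small $\theta>0$. By analyticity, for almost all flip times the forms are independent at all but finitely many $s$ in the flight. Where they are independent, their common kernels form a smooth one-parameter family of subspaces of codimension two, whose union has measure zero.

At each of the finitely many remaining $s$, it is enough to show that $\ell_2$ is not the zero form. Let $n_x$ be the unit vector with $v_x=1$ and all other components zero. Since $M$ preserves the energy norm, $\ell_2=0$ would mean
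\begin{equation}
Mn_x=\pm n_{x'} .
\label{refocus}
\end{equation}

If $J=1$ and $\theta_1=0$, this is the trivial solution. If $J=1$ and $\theta_1>0$, it requires $\sin\omega_p\theta_1=0$ for every $p$, so all ratios $\omega_p/m$ are rational. The ratio of the values of $\omega_p^2-m^2$ for the second and first harmonics along an axis is then rational too. But this ratio is $2+2\cos(2\pi/L)$. For $L\ge7$ it is an algebraic integer strictly between 3 and 4, and so it is irrational.

If $J\ge2$, let $P_0$ project on the uniform mode $p=0$. Equation (\ref{refocus}) requires $N|P_0Mn_x|^2=1$. The left-hand side is independent of $\theta_J$ and analytic in the other durations. When only $\theta_{J-1}=\theta$ is non-zero, it equals
\begin{equation}
\begin{aligned}
&1+4C(\theta)\left[C(\theta)-\cos m\theta\right],\\
&C(\theta)=\frac1N\sum_pe^{ip\cdot(x-x'')}\cos\omega_p\theta ,
\end{aligned}
\end{equation}
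where $x''$ is the last site flipped. The coefficient of $\cos m\theta$ in $C$ is $1/N$, so neither $C$ nor $C-\cos m\theta$ vanishes identically. Hence, for almost all flip times, (\ref{refocus}) fails throughout the flight. This proves the claim.

The claim also holds for two uncoupled copies of the lattice with initial points $z$ and $z'$. Indeed, $q_{x'}(s)$ and $v_{x'}(s)$ in one copy are independent linear forms in its initial point at every $s$. For almost every initial point, they therefore never take a pair of values prescribed by a flip of the other copy.

We now choose the mirrors. Give a mirror at $c$ the band $[k,k+\eta]$, and draw the points $(c,k)$ from a Poisson process of intensity
\begin{equation}
\frac{dc\,dk}{\tau\eta\,(k+\eta)},\qquad |c|\le\frac1\eta,\quad\eta\le k\le\frac1\eta .
\label{poisson}
\end{equation}
A site moving at speed $|v|$ covers $dc=|v|ds$ and is reflected by mirrors with $|v|-\eta\le k\le|v|$. These have total intensity at most $ds/\tau$.

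Run two copies of the billiard among the same mirrors, and fix $z$, $z'$ and a joint record for which the claim holds. The record is realized if there are mirrors at $c_i=q_{x_i}(s_i)$ whose bands contain the speeds $\kappa_i=|v_{x_i}(s_i)|$, if these act only at the prescribed flips, and if no other mirror acts. By the claim, the second condition holds once $\eta$ is small enough. The third has probability at least $e^{-2Nt/\tau}$.

The map from $(s_i)$ to $(c_i)$ is triangular, with Jacobian of modulus $\prod_i\kappa_i$. The multivariate Mecke formula for a Poisson process \cite{last} therefore bounds the probability density of the record from below, for small $\eta$, by
\begin{equation}
e^{-2Nt/\tau}\prod_{i=1}^n\frac{\kappa_i}{\tau(\kappa_i+\eta)}\ \xrightarrow[\eta\to0]{}\ \frac{e^{-2Nt/\tau}}{\tau^n}.
\label{density}
\end{equation}
The limit is the density of the record for two independent flip processes, and it has total mass one. By Fatou's lemma, the law of the record thus converges in total variation for almost all $(z,z')$.

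The randomness of the mirrors can now be removed, in the spirit of Ref.~\cite{bbs}. Take a bounded function of $z$ and of the record of one copy, and average it over $z$ with density $f_0$. By (\ref{density}), the first two moments of this average tend to its flip-process value and the square of that value. Its variance over mirror sets therefore tends to zero.

Apply this to a countable family of functions that determines weak convergence, for each integer $t$. We obtain a fixed sequence of mirror sets along which the joint law of $z$ and the record converges weakly to that of the flip process. The product in (\ref{main2}) is continuous in $z$ and the record unless a flip occurs exactly at some $t_i$, an event of probability zero. So its billiard average converges to the right-hand side of (\ref{main2}). The same holds for any initial density $f$, since $f/f_0$ can be approximated in $L^1(f_0dz)$ by bounded continuous functions.

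For the third stage, let $\rho\propto e^{-\mathcal H_0-U}$ and $\rho_0\propto e^{-\mathcal H_0}$ be the interacting and free Gibbs states. For fixed $w_j$ and $c_j$, the function $U$ is bounded uniformly in $h$ and supported in slabs of width $O(h)$. By the Feynman-Kac formula, the position density of $\rho$ is at most $e^{2\|U\|}$ times that of $\rho_0$. The relative entropies therefore obey
\begin{equation}
S(\rho\|\rho_0)+S(\rho_0\|\rho)={\rm Tr}\,(\rho_0-\rho)U=O(h).
\label{entropy}
\end{equation}

For the $n$th mirror set, choose first $l$ and then $h_n$ so that, for all $h\le h_n$, both $S(\rho\|\rho_0)$ and the supremum in (\ref{follow}) with $t_*=n$ are below $1/n$. We can arrange that $h_n$ decreases to zero. Using the $n$th set for $h_{n+1}<h\le h_n$ defines $W_T$.

With this choice $\int f\Delta\,dz\to0$ for every density $f$, because $\Delta$ is bounded and tends to zero in measure. The vector $O_i(t_i)|z\rangle$ differs from $|z\rangle$ times the billiard value of $O_i$ by at most a constant times $\Delta(z,t_i)$. Applying the bounded operators one after another proves (\ref{main2}) for the states $\int f|z\rangle\langle z|dz$.

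The state $\rho_0$ is such a mixture, with a Gaussian density in which mode $p$ has mean energy $h\omega_p/(e^{h\omega_p}-1)$. This density tends to $f_0$ in $L^1$. Also $\|\rho-\rho_0\|_1^2\le2S(\rho\|\rho_0)\to0$ by Pinsker's inequality. This proves (\ref{main2}) in the Gibbs state.

Equation (\ref{main1}) needs a further argument, because $G_p$ is $1/h$ times a commutator of the rescaled fields. Put $Y=e_p\cdot v$. Expansion in eigenstates of $H$ gives the fluctuation-dissipation relation in the form
\begin{equation}
\begin{aligned}
&\dot G_p(t)=\int\cos\omega t\,d\mu(\omega),\\
&{\rm Re}\langle Y(t)Y\rangle=\int\frac{h\omega}{2}\coth\frac{h\omega}{2}\,\cos\omega t\,d\mu(\omega),
\end{aligned}
\label{fdt}
\end{equation}
where $\mu$ is a positive measure on $[0,\infty)$ of mass $\dot G_p(0)=1$. Since $x\coth x\ge1$,
\begin{equation}
\left|{\rm Re}\langle Y(t)Y\rangle-\dot G_p(t)\right|\le\langle Y^2\rangle-1 .
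\label{diff}
\end{equation}
For $0<\lambda<1/2$, the Gibbs variational principle gives
\begin{equation}
\lambda\langle Y^2\rangle\le S(\rho\|\rho_0)+\ln\frac{{\rm Tr}\,e^{-\mathcal H_0+\lambda Y^2}}{{\rm Tr}\,e^{-\mathcal H_0}} .
\end{equation}
The right-hand side tends to $-\frac12\ln(1-2\lambda)$. Letting $\lambda\to0$ shows that $\langle Y^2\rangle\to1$.

Let $Y_B$ be $Y$ clipped to $[-B,B]$. Then $\langle(Y-Y_B)^2\rangle\le\langle Y^2\rangle-\langle Y_B^2\rangle$, which by (\ref{main2}) vanishes when $T\to\infty$ and then $B\to\infty$. Stationarity and the Cauchy-Schwarz inequality now extend (\ref{main2}) to $\langle Y(t)Y\rangle$. Under $f_0$, the variable $Y$ has unit variance and is independent of $q$, so (\ref{mean}) gives $\mathbb E\,Y(t)Y(0)=\dot g_p(t)$. By (\ref{diff}), $\dot G_p\to\dot g_p$. Since $|\dot G_p|\le1$ and $G_p(0)=0$, integration gives (\ref{main1}) and completes the proof of (I).

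The mirrors (\ref{mirror}) and their distribution (\ref{poisson}) do not depend on the lattice. One family $W_T$ therefore serves any countable list of parameters $(d,L,a,m)$: at the $n$th step we impose the above conditions for the first $n$ entries. Moving along such a list slowly enough as $T$ grows, we can let $a\to0$ and $La\to\infty$, and also $m\to0$ if desired. This gives (\ref{target}) in the continuum for every $m\ge0$.

In (I) the reflections are quantum, but the limiting statistics are classical. We now show that the same spectrum can coexist with full quantum fluctuations, at the price of locality at short distances. Fix a periodic box and a cutoff $p_c$, and consider
\begin{equation}
H'=\sum_x\left[\frac{\pi_x^2}{2}+V(\phi_x)\right]+\frac12\sum_{|p|\le p_c}\omega_p^2\Phi_p^2 ,
\label{ham2}
\end{equation}
where now $\omega_p^2=p^2+m^2$.

(II) {\it Fix any $T,m,\tau>0$. There are even, confining multi-well potentials $V=V_N$ such that, as $N\to\infty$ in the fixed box, the imaginary-time fields $\Phi_p$ with $|p|\le p_c$ converge in law to independent Gaussian fields with propagator}
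\begin{equation}
\frac{1}{\nu^2+2|\nu|/\tau+p^2+m^2},\qquad\nu\in2\pi T\mathbb Z .
\label{mats}
\end{equation}
{\it For these $p$, $G_p\to g_p$ uniformly on bounded intervals of $t\ge0$.}

The argument combines a choice of $V$ with the central-limit reasoning behind oscillator baths \cite{feynman} and mean-field theories of anharmonic crystals \cite{onodera}. Fix $V$ first. Without the last term of (\ref{ham2}), the periodic paths $\phi_x(s)$ are independent and centred, with a common propagator $\chi(\nu)$. The $e_p$ are orthonormal and $|e_p(x)|\le\sqrt{2/N}$. By the central limit theorem in $L^2[0,1/T]$, the $\Phi_p$ tend to independent Gaussian fields with propagator $\chi$, and their fourth moments stay bounded.

The last term of (\ref{ham2}) multiplies the path measure by the bounded continuous weight $\exp(-\frac12\sum\omega_p^2\int\Phi_p^2ds)$. The limit for $H'$ is therefore Gaussian with propagator $1/(\chi^{-1}+\omega_p^2)$, and the second moments converge.

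Now take finitely many distant wells of different curvatures,
\begin{equation}
V(\phi)=\min_{1\le j\le n,\ \pm}\left[\tfrac12\Omega_j^2(\phi\pm jD)^2+\epsilon_j\right].
\end{equation}
Write a single-site path as its time average plus a fluctuation $\xi(s)$, and let $\delta$ be the displacement of the average from the nearest well centre. As $D\to\infty$ at fixed $(\delta,\xi)$, the action becomes that of one harmonic well. For small $\varepsilon>0$ we have $V\ge\varepsilon(\delta^2/2-\xi^2)-{\rm const}$, uniformly in $D$, and the kinetic action dominates $\varepsilon\int\xi^2ds$. Dominated convergence then gives $\chi(0)\to\infty$ and
\begin{equation}
\chi(\nu)\to\sum_j\frac{A_j}{\nu^2+\Omega_j^2},\qquad\nu\ne0 .
\end{equation}
The probabilities $A_j\propto e^{-\epsilon_j/T}/\sinh(\Omega_j/2T)$ can be set freely through the $\epsilon_j$. We let $\sum_jA_j\delta_{\Omega_j}$ approach the Lorentzian distribution in the identity
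\begin{equation}
\int_0^\infty\frac{(4/\pi\tau)\,d\Omega}{\Omega^2+4/\tau^2}\,\frac{1}{\nu^2+\Omega^2}=\frac{1}{\nu^2+2|\nu|/\tau}.
\end{equation}
Changing $V$ slowly enough with $N$ gives (\ref{mats}), together with convergence of the second moments.

To return to real time, note that the propagator at $\nu\ne0$ equals $\int d\mu/(\omega^2+\nu^2)$, with $\mu$ as in (\ref{fdt}). For any vague limit $\mu_*$ of these measures, the Laplace transforms of $\int\cos\omega t\,d\mu_*$ and of $\dot g_p$ agree at all positive Matsubara frequencies. Both are bounded and analytic for ${\rm Re}\,\nu>\pi T$, so they coincide by Carlson's theorem. Hence $\mu_*$ is unique and has mass $\dot g_p(0)=1$. The measures thus converge weakly, and $\dot G_p\to\dot g_p$. This proves (II).

We now compare these results with the picture proposed in Ref.~\cite{source}, writing $\omega_{\rm F}=1/\tau$. Its dispersion relation holds in both limits for every ratio $\omega_{\rm F}/m$. For $\omega_{\rm F}<m$ the mass is dressed to $\sqrt{m^2-\omega_{\rm F}^2}$, and for $\omega_{\rm F}>m$ there is a momentum gap $p_g=\sqrt{\omega_{\rm F}^2-m^2}$. In (I), $\omega_{\rm F}$ is fixed by the potential through (\ref{poisson}), and the events it counts are reflections. In (II), it is fixed by the spread of well curvatures, which dephases the wave.

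No growing partner field is needed to receive the lost energy. In the flip process, a flip preserves $v_x^2$ and reverses $v_xv_{x'}$ for $x'\neq x$. The mean energy of the plane wave $p$ therefore changes at the rate $-2\omega_{\rm F}(\mathbb E|v_p|^2-N^{-1}\sum_{p'}\mathbb E|v_{p'}|^2)$, where $v_p$ is the complex Fourier amplitude. The energy passes to the other modes of the same field (cf.\ Ref.~\cite{lukkarinen}).

The infrared cutoff suggested in Ref.~\cite{source} does not appear in these realizations. The limiting spectral measure has unit mass at every $p$, including $p<p_g$. In the limit (I), each overdamped mode keeps its full thermal energy, and the static propagator in (\ref{mats}) does not depend on $\tau$. Nor does the damping terminate the spectrum at large $p$, where all modes propagate with the same lifetime $\tau$.

Both results are limit theorems for specially constructed potentials. On a finite lattice a limit is unavoidable, since a discrete spectrum makes $G_p$ almost periodic. We have not obtained a rate of convergence, treated the infinite lattice at fixed $W$ and $T$, or shown that a generic multi-well potential behaves in the same way.

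In summary, the dissipative spectrum with gapped momentum states can be derived from the self-interaction of a single Hermitian scalar field, at all momenta and for any strength of damping. With a nearest-neighbour Hamiltonian it emerges at high temperature, together with the full velocity-flip dynamics. With a cutoff in the quadratic energy it emerges at any fixed temperature, together with its quantum fluctuations.

\begin{thebibliography}{99}
\bibitem{feynman} R. P. Feynman and F. L. Vernon, Ann. Phys. {\bf 24}, 118 (1963).
\bibitem{leggett} A. O. Caldeira and A. J. Leggett, Ann. Phys. {\bf 149}, 374 (1983).
\bibitem{refaei} A. Refaei and F. Kheirandish, Int. J. Theor. Phys. {\bf 55}, 432 (2016).
\bibitem{review} M. Baggioli, M. Vasin, V. V. Brazhkin and K. Trachenko, Phys. Rep. {\bf 865}, 1 (2020).
\bibitem{glp} S. Grozdanov, A. Lucas and N. Poovuttikul, Phys. Rev. D {\bf 99}, 086012 (2019).
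\bibitem{source} K. Trachenko, {\it Quantum dissipation in a scalar field theory with gapped momentum states}, arXiv:1905.07405.
\bibitem{bateman} H. Bateman, Phys. Rev. {\bf 38}, 815 (1931).
\bibitem{bvbt} M. Baggioli, M. Vasin, V. V. Brazhkin and K. Trachenko, Phys. Rev. D {\bf 102}, 025012 (2020).
\bibitem{saha} K. Saha and S. Aashish, {\it First principles quantization of a non-conservative scalar field}, arXiv:2509.01403.
\bibitem{bbz} M. Baggioli, Y. Bu and V. Ziogas, {\it U(1) quasi-hydrodynamics: Schwinger-Keldysh effective field theory and holography}, arXiv:2304.14173.
\bibitem{bo} C. Bernardin and S. Olla, J. Stat. Phys. {\bf 145}, 1224 (2011).
\bibitem{lukkarinen} J. Lukkarinen, {\it Thermalization in harmonic particle chains with velocity flips}, arXiv:1308.4901.
\bibitem{kos} T. Komorowski, S. Olla and M. Simon, {\it The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}, arXiv:2609.11229.
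\bibitem{clo} G. Canestrari, C. Liverani and S. Olla, {\it Heat equation from a deterministic dynamics}, arXiv:2310.13338.
\bibitem{kac} M. Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974).
\bibitem{deift} P. Deift and E. Trubowitz, Commun. Pure Appl. Math. {\bf 32}, 121 (1979); V. A. Marchenko, {\it Sturm-Liouville Operators and Applications} (Birkh\"auser, 1986), Sec.~3.5.
\bibitem{hagedorn} G. A. Hagedorn, Commun. Math. Phys. {\bf 71}, 77 (1980).
\bibitem{nier} F. Nier, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 29}, 149 (1996).
\bibitem{gallavotti} G. Gallavotti, Phys. Rev. {\bf 185}, 308 (1969); {\it Rigorous theory of the Boltzmann equation in the Lorentz gas}, Nota interna 358, Universit\`a di Roma (1972).
\bibitem{last} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap.~4.
\bibitem{bbs} C. Boldrighini, L. A. Bunimovich and Ya. G. Sinai, J. Stat. Phys. {\bf 32}, 477 (1983).
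\bibitem{onodera} Y. Onodera, Prog. Theor. Phys. {\bf 44}, 1477 (1970).
\end{thebibliography}

\end{document}
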